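# Isomorphism relations on c.e. algebras and finitely presented covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho, Ritter, and San Mauro proved that isomorphism of the finitely generated c.e. algebras in a variety is computably reducible to $=^{ce}$ whenever the ascending chain condition (ACC) holds for congruences. We give a necessary and sufficient condition. The reduction exists if and only if the isomorphism relation is $\Pi^0_2$, if and only if the algebras are distinguished by their finitely presented covers. It exists relative to every oracle if and only if the algebras satisfy a strengthening of the Hopf property. We also determine when the reduction is strict, and show that it always is under ACC. As applications, we find finitely based varieties whose isomorphism relations are equivalent to $=^{ce}$ or lie strictly between $=^{ce}$ and $E_0^{ce}$. We also show that isomorphism of $n$-generated commutative semigroups, and of $n$-generated commutative monoids, has exactly the degree of $E_{\min}(\omega^n)$.

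## 1. Introduction

To classify a family of structures is to assign invariants that determine its members up to isomorphism. Friedman and Stanley [FS] used Borel reducibility to measure how complicated such invariants must be. For structures given by algorithms, the corresponding measure is computable reducibility. Coskey, Hamkins, and Miller [CHM] supplied a scale of benchmarks for it, including equality $=^{ce}$ and almost equality $E_0^{ce}$ of c.e. sets. A reduction to $=^{ce}$ is a uniform procedure for enumerating a complete invariant.

Ho, Ritter, and San Mauro [HRS] applied this scale to finitely generated algebras with c.e. presentations in a fixed variety. These isomorphism relations are always $\Sigma^0_3$, and some are complete at that level, as for $6$-generated groups [AHH]. The main theorem of [HRS], Theorem 4.20, states that ACC on congruences implies reducibility to $=^{ce}$. They prove strictness when, in addition, the word problem or the isomorphism problem for finite presentations is decidable. In the other direction, they show that there is no reduction if two non-isomorphic algebras in the class are quotients of each other. They leave open whether ACC is necessary.

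We close the gap between these sufficient and necessary conditions. Call a finitely presented algebra that maps onto $A$ a *cover* of $A$. Say that $A$ is *pinned* if it has a cover all of whose surjections onto $A$ have the same kernel. Our main results apply to every variety of finite signature with c.e. laws.

- (Theorem 3.1) *An isomorphism relation is reducible to $=^{ce}$ if and only if it is $\Pi^0_2$, if and only if each of its classes is $\Pi^0_2$, if and only if algebras with the same covers are isomorphic.*
- (Theorem 3.5) *It is reducible to $=^{ce}$ relative to every oracle if and only if all the algebras concerned, c.e. or not, are pinned.*
- (Theorem 4.1 and Corollary 4.2) *The reduction is strict if and only if the sets of covers contain no computable dense chain. Under ACC it is always strict.*

The first statement is special to isomorphism relations, since there are even $\Delta^0_2$ equivalence relations that do not reduce to $=^{ce}$ [IMNN].

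We also settle several questions from [HRS].

- Semigroups satisfying $x^2=0$ fail ACC, and for each $n\geq4$ their isomorphism relation on $n$ generators is equivalent to $=^{ce}$ (Theorem 4.3). So ACC is not necessary. This also answers Question 6.4 and two parts of Question 6.1.
- The single law $p(q(x))=x$ gives a degree strictly between $=^{ce}$ and $E_0^{ce}$ (Theorem 5.1), answering the rest of Question 6.1. Andrews and San Mauro [AS] had constructed intermediate degrees among other equivalence relations on c.e. sets.
- Isomorphism of $n$-generated commutative semigroups or monoids is equivalent to $E_{\min}(\omega^n)$ (Theorem 4.8). Question 4.13 asked whether any bound of the form $E_{\min}(\alpha)$ exists.
- There are incomparable isomorphism relations (Example 4.4), answering Question 6.2.

Covers are a familiar tool in group theory; see [BGH]. The closest precedent for our use of them is Rauzy's Rice–Shapiro theorem [Ra], which describes the semidecidable properties of recursively presented marked groups in terms of finite presentations. Theorem 3.1 is also analogous to the smoothness of $G_\delta$ equivalence relations [HKL].

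### 1.1. Organization of this paper

Section 2 fixes notation and collects basic facts about covers. Section 3 characterizes reducibility to $=^{ce}$. Section 4 treats degrees at and below $=^{ce}$, and Section 5 treats relations that do not reduce to it. Section 6 lists remaining questions.

## 2. Basic background

### 2.1. C.e. presentations

We follow the conventions of [HRS]. A variety $\mathcal V$ has a finite signature and a c.e. set of laws, and presentations are taken within $\mathcal V$. For $n\geq1$, put $X_n=\{x_0,\dots,x_{n-1}\}$ and
$$\mathcal V_n[e]=\mathcal V_{f.g.}[\langle n,e\rangle]=\langle X_n\mid W_e\rangle,$$
where $W_e$ is read as a set of equations.

Throughout, $\mathcal C$ is one of the indexed classes $\mathcal V_n$ or $\mathcal V_{f.g.}$, and $e\cong_{\mathcal C}i$ means $\mathcal C[e]\cong\mathcal C[i]$. This relation is $\Sigma^0_3$ [HRS, Observation 2.12]. We write $\overline{\mathcal C}$ for the class of all $n$-generated, respectively finitely generated, members of $\mathcal V$.

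We write $A\twoheadrightarrow B$ if $B$ is a homomorphic image of $A$. An algebra is *Hopfian* if its surjective endomorphisms are injective. The class $\mathcal C$ has *ACC* if no member has an infinite strictly increasing chain of congruences. In that case all members are finitely presented and Hopfian [HRS, Observation 4.5].

### 2.2. Computable reducibility

For equivalence relations on $\omega$, $E\leq_cF$ means that some computable $f$ satisfies $e\,E\,i\iff f(e)\,F\,f(i)$. Indices $e,i$ are related by

- $=^{ce}$ if $W_e=W_i$;
- $E_0^{ce}$ if $W_e\mathbin\triangle W_i$ is finite;
- $E_{\max}$ if the two sets have the same maximum, are both empty, or are both infinite;
- $E_{\min}(\alpha)$ if they have the same minimum or are both empty, when read as subsets of $\alpha$ through Cantor normal form. Here $\omega\leq\alpha\leq\omega^\omega$.

We have $E_{\max}\leq_c{=^{ce}}$ [CHM], and every $\Sigma^0_3$ equivalence relation reduces to $E_0^{ce}$ [IMNN].

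We also use the *monotonicity lemma* [CHM]: if $f$ is computable and $W_e=W_i$ implies $W_{f(e)}=W_{f(i)}$, then $W_e\subseteq W_i$ implies $W_{f(e)}\subseteq W_{f(i)}$.

### 2.3. Markings and covers

An *$m$-marking* of $A$ is a generating tuple $\bar a\in A^m$. Its *kernel* $\ker\bar a$ is the set of equations over $X_m$ that it satisfies.

Let $\operatorname{Cov}(A)$ be the set of codes of finite presentations, on any number of generators, of covers of $A$. Thus, for finite $R$, we have $\langle X_m\mid R\rangle\in\operatorname{Cov}(A)$ exactly when $R$ is contained in the kernel of an $m$-marking of $A$. The following facts are standard.

**Lemma 2.1.** *Let $A=\langle X_n\mid\bigcup_sR_s\rangle$, where $R_0\subseteq R_1\subseteq\cdots$.*

(a) $\operatorname{Cov}(A)=\bigcup_s\operatorname{Cov}(\langle X_n\mid R_s\rangle)$.

(b) *From an enumeration of the relations of $A$, one can uniformly enumerate its markings (as tuples of terms), the kernel of each marking, and $\operatorname{Cov}(A)$.*

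(c) *If $\langle X_m\mid R\rangle$ and $Q$ belong to $\operatorname{Cov}(A)$, then there is a finite $R'\supseteq R$ with $Q\twoheadrightarrow\langle X_m\mid R'\rangle\twoheadrightarrow A$.*

*Proof.* A tuple of terms $\bar t$ generates $A$ exactly when there are terms $\bar u$ with $\bar u(\bar t)=\bar x$ in $A$. Hence a finite presentation $\langle X_m\mid S\rangle$ covers $A$ exactly when, for some $\bar t$ and $\bar u$, the finitely many equations $S(\bar t)$ and $\bar u(\bar t)=\bar x$ hold in $A$. These conditions are c.e., which gives (b). Their derivations use only finitely many relations, which gives (a).

For (c), take an $m$-marking with kernel $K\supseteq R$, and apply (a) to $A\cong\langle X_m\mid K\rangle$. ∎

**Lemma 2.2.** *Let $f$ be computable, and suppose that $W_e=W_i$ implies $\mathcal C[f(e)]\cong\mathcal C[f(i)]$. Then $W_e\subseteq W_i$ implies $\operatorname{Cov}(\mathcal C[f(e)])\subseteq\operatorname{Cov}(\mathcal C[f(i)])$. If $\mathcal C$ has ACC, it implies $\mathcal C[f(e)]\twoheadrightarrow\mathcal C[f(i)]$.*

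*Proof.* By Lemma 2.1(b), there is a computable $c$ with $W_{c(e)}=\operatorname{Cov}(\mathcal C[e])$. Apply the monotonicity lemma to $c\circ f$. Under ACC, $\mathcal C[f(e)]$ is one of its own covers. ∎

## 3. Reducibility to $=^{ce}$

### 3.1. The characterization

**Theorem 3.1.** *The following are equivalent.*

1. ${\cong_{\mathcal C}}\leq_c{=^{ce}}$.
2. *The relation $\cong_{\mathcal C}$ is $\Pi^0_2$.*
3. *Every equivalence class of $\cong_{\mathcal C}$ is $\Pi^0_2$.*
4. *For all $A,B\in\mathcal C$, if $\operatorname{Cov}(A)=\operatorname{Cov}(B)$, then $A\cong B$.*

*Proof.* Since $=^{ce}$ is $\Pi^0_2$, we have (1)⇒(2)⇒(3). If (4) holds, then $e\mapsto\operatorname{Cov}(\mathcal C[e])$ gives a reduction by Lemma 2.1(b), so (1) holds.

Now assume (3), and suppose that $A_0,A_1\in\mathcal C$ have the same covers but are not isomorphic. Choose $n$ such that both are $n$-generated, using the given $n$ if $\mathcal C=\mathcal V_n$. The sets
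$$I_j=\{e:\mathcal V_n[e]\cong A_j\}\qquad(j=0,1)$$
are disjoint and $\Pi^0_2$. Their complements are c.e. in $\emptyset'$ and have union $\omega$. So there is a $\emptyset'$-computable $g:\omega\to\{0,1\}$ with
$$e\notin I_{g(e)}\quad\text{for all }e.\tag{$*$}$$
By the limit lemma, write $g(e)=\lim_sg_s(e)$ for a computable $\{0,1\}$-valued approximation.

Given $e$, we enumerate a presentation of $A_{g(e)}$. We construct finite sets $\emptyset=R_0\subseteq R_1\subseteq\cdots$ and $n$-markings $\bar a_s$ of $A_{g_s(e)}$ such that $R_{s+1}\subseteq\ker\bar a_s$. At stage $s$, choose the marking as follows.

- If $s=0$, take any $n$-marking of $A_{g_0(e)}$.
- If $s>0$ and $g_s(e)=g_{s-1}(e)$, keep the previous marking.
- Otherwise, $\langle X_n\mid R_s\rangle$ covers $A_{g_{s-1}(e)}$, and hence also covers $A_{g_s(e)}$. Search for an $n$-marking $\bar a_s$ of the latter whose kernel contains $R_s$. The search terminates by Lemma 2.1(b).

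Then let $R_{s+1}$ consist of $R_s$ and the equations enumerated into $\ker\bar a_s$ within $s$ steps.

The marking changes only finitely often, and $\bigcup_sR_s$ is the kernel of the final one. We therefore have a computable $h$ with $\mathcal V_n[h(e)]\cong A_{g(e)}$ for every $e$. The recursion theorem gives $e$ with $W_e=W_{h(e)}$. Then $e\in I_{g(e)}$, contradicting $(*)$. ∎

Both criteria of [HRS] follow. Under ACC, algebras with the same covers map onto each other and are Hopfian, so (4) holds. If two non-isomorphic algebras map onto each other, they have the same covers, so (4) fails.

### 3.2. Pinned algebras

We next compare condition (4) with a property of individual algebras.

**Definition 3.2.** A finitely generated algebra $A$ is *pinned* if it has a cover $P$ such that all surjective homomorphisms $P\to A$ have the same kernel. Equivalently, for some $m$, some finite set of equations over $X_m$ is contained in exactly one of the kernels of $m$-markings of $A$.

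**Lemma 3.3.**

(a) *Pinned algebras are Hopfian.*

(b) *Finitely presented Hopfian algebras are pinned.*

(c) *An $m$-generated algebra with only finitely many $m$-markings is pinned.*

(d) *Two pinned algebras with the same covers are isomorphic.*

*Proof.* (a) Let $P$ be as in the definition, and let $\pi:P\to A$ be surjective. For a surjective endomorphism $\phi$ we have $\ker(\phi\pi)=\ker\pi$, so $\phi$ is injective.

(b) Take $P=A$.

(c) Choose a maximal kernel $K$. For every other kernel $K'$, choose an equation in $K\setminus K'$. The resulting finite set is contained in no kernel except $K$.

(d) Let $A,B$ be the algebras. Take a finite $R$ contained in just one kernel $K$ of an $m$-marking of $A$. Since the covers agree, $B$ has an $m$-marking with kernel $L\supseteq R$.

Every finite $R'$ with $R\subseteq R'\subseteq L$ presents a cover of $B$, hence of $A$. It is therefore contained in the kernel of an $m$-marking of $A$, and that kernel must be $K$. Thus $L\subseteq K$ and $B\twoheadrightarrow A$. Symmetrically, $A\twoheadrightarrow B$. The composite $A\to B\to A$ is injective by (a), so $A\cong B$. ∎

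The converse direction is an effective Baire category argument.

**Proposition 3.4.** *Suppose that $A\in\mathcal V$ is $n$-generated and not pinned. Then there is an $n$-generated $B\not\cong A$ with $\operatorname{Cov}(B)=\operatorname{Cov}(A)$. Moreover, $B$ has a presentation that is c.e. in the word problem of $A$.*

*Proof.* Using the word problem as an oracle, list the $n$-markings of $A$ as $\bar a_0,\bar a_1,\dots$ and its covers as $Q_0,Q_1,\dots$, allowing repetitions. The kernels $K_i=\ker\bar a_i$ are uniformly computable in the oracle. Call a finite set *admissible* if it is contained in some $K_j$.

We claim that, for every $i$, each admissible $R$ has an admissible extension not contained in $K_i$. Otherwise, every $K_j$ containing $R$ is contained in $K_i$. Since $A$ is not pinned, at least two distinct kernels contain $R$, so $R\subseteq K_j\subsetneq K_i$ for some $j$. Then $\bar a_j\mapsto\bar a_i$ defines a surjective, non-injective endomorphism $\phi$. The kernel of the marking $\phi(\bar a_i)$ contains $R$ and properly contains $K_i$. This contradiction proves the claim.

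Start with $R_0=\emptyset$. Given an admissible $R_i$, search for an admissible $R_{i+1}\supseteq R_i$ such that
$$R_{i+1}\not\subseteq K_i\qquad\text{and}\qquad Q_i\twoheadrightarrow\langle X_n\mid R_{i+1}\rangle.$$
Such a set exists by the claim and Lemma 2.1(c), and the conditions are c.e. in the oracle.

Put $B=\langle X_n\mid\bigcup_iR_i\rangle$. Lemma 2.1(a) gives $\operatorname{Cov}(B)=\operatorname{Cov}(A)$. The kernel of the standard marking of $B$ differs from every $K_i$, so $B\not\cong A$. ∎

In the next theorem, "relative to $Z$" means that the presentations, the c.e. sets, and the reduction all have access to the oracle $Z$.

**Theorem 3.5.**

(a) *If every member of $\mathcal C$ is pinned, then ${\cong_{\mathcal C}}\leq_c{=^{ce}}$.*

(b) *If ${\cong_{\mathcal C}}\leq_c{=^{ce}}$, then every member of $\mathcal C$ that has decidable word problem or is finitely presented is pinned.*

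(c) *We have ${\cong_{\mathcal C}}\leq_c{=^{ce}}$ relative to every oracle if and only if every member of $\overline{\mathcal C}$ is pinned.*

*Proof.* Part (a) follows from Lemma 3.3(d) and Theorem 3.1. The first case of (b) follows from Proposition 3.4 and Theorem 3.1.

For the second case, let $A\in\mathcal C$ be finitely presented and not pinned, with an $n$-marking $\bar a$. As before, use the given $n$ if $\mathcal C=\mathcal V_n$. By Lemma 3.3(b), $A$ has a surjective, non-injective endomorphism $\phi$. The kernels $K_i$ of the markings $\phi^i(\bar a)$ are uniformly c.e. and strictly increasing.

Thus $B=\langle X_n\mid\bigcup_iK_i\rangle$ belongs to $\mathcal C$, and it has the same covers as $A$ by Lemma 2.1(a). But $\bigcup_iK_i$ is not finitely generated as a congruence modulo the laws of $\mathcal V$. Since finite presentability is independent of the finite generating set, $B$ is not finitely presented. So $B\not\cong A$, and condition (4) of Theorem 3.1 fails.

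All these arguments relativize. One direction of (c) is the relativization of (a). For the other, relativize (b) to the word problem of any given member of $\overline{\mathcal C}$. ∎

For classes $\mathcal C$ we now have
$$\text{ACC}\implies\text{all members are pinned}\implies\text{all members are Hopfian}.$$
Theorem 4.3 and Proposition 5.2 will show that neither implication reverses.

## 4. Below $=^{ce}$ and ACC

### 4.1. When the reduction is strict

A *computable dense chain* in $\mathcal C$ is a computably indexed family $(A_r)_{r\in\mathbb Q\cap[0,1]}$ of members of $\mathcal C$ such that $\operatorname{Cov}(A_r)\subsetneq\operatorname{Cov}(A_{r'})$ whenever $r<r'$.

**Theorem 4.1.** *Suppose ${\cong_{\mathcal C}}\leq_c{=^{ce}}$. Then ${\cong_{\mathcal C}}\equiv_c{=^{ce}}$ if and only if $\mathcal C$ has a computable dense chain.*

*Proof.* Given a reduction from $=^{ce}$, let $A_r$ be the image of the set of codes of rationals at most $r$. The sets of covers increase by Lemma 2.2, and they are distinct by Theorem 3.1(4).

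Conversely, let $(A_r)$ be a computable dense chain. Given $e$, put
$$r_{e,s}=\sum_{k\in W_{e,s}}3^{-k-1},\qquad J_e=\bigcup_s\operatorname{Cov}(A_{r_{e,s}}).$$
The sets $J_e$ are uniformly c.e. If $W_e=W_i$, the two sequences of rationals are cofinal in each other, so $J_e=J_i$. If $W_e\neq W_i$, their limits differ. Say the limit for $e$ is smaller, and choose rationals $r<r'$ strictly between the limits. Then
$$J_e\subseteq\operatorname{Cov}(A_r)\subsetneq\operatorname{Cov}(A_{r'})\subseteq J_i.$$

It remains to realize $J_e$ as a set of covers. Let $A_0$ be $n$-generated, using the given $n$ if $\mathcal C=\mathcal V_n$. Enumerate $J_e$ as $Q_0,Q_1,\dots$. Put $R_0=\emptyset$, so that $\langle X_n\mid R_0\rangle\in J_e$. Successively search for finite $R_{k+1}\supseteq R_k$ such that $\langle X_n\mid R_{k+1}\rangle$ belongs to $J_e$ and is covered by $Q_k$. These sets exist by Lemma 2.1(c), applied to $A_{r_{e,s}}$ for large $s$.

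By Lemma 2.1(a), the algebra $B_e=\langle X_n\mid\bigcup_kR_k\rangle$ satisfies $\operatorname{Cov}(B_e)=J_e$. By Theorem 3.1(4), $e\mapsto B_e$ is the required reduction. ∎

The next result removes the decidability hypotheses from [HRS, Corollary 4.22 and Proposition 4.23].

**Corollary 4.2.** *If $\mathcal C$ has ACC, then ${\cong_{\mathcal C}}<_c{=^{ce}}$ and $E_{\max}\not\leq_c{\cong_{\mathcal C}}$.*

*Proof.* Reducibility follows from Theorem 3.5(a). Since $E_{\max}\leq_c{=^{ce}}$, it suffices to prove the second assertion. A reduction would send the sets $\{0,\dots,k\}$ to pairwise non-isomorphic algebras $A_k$. By Lemma 2.2 there are surjections $A_k\to A_{k+1}$, none of them injective. The kernels of the composites $A_0\to A_k$ violate ACC. ∎

### 4.2. Examples

Let $\mathcal N$ be the variety of semigroups satisfying $x^2y=yx^2=x^2$. Every square is then a zero element, which we denote by $0$.

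**Theorem 4.3.** *Every finitely generated member of $\mathcal N$ is pinned. For all $n\geq4$,*
$${\cong_{\mathcal N_n}}\equiv_c{\cong_{\mathcal N_{f.g.}}}\equiv_c{=^{ce}}.$$
*In particular, these classes do not have ACC.*

*Proof.* The trivial semigroup is pinned. Let $S\in\mathcal N$ be nontrivial, with a finite irredundant generating set $Y$. Then $0\notin Y$, since $0$ is the square of any other generator.

Suppose some $y\in Y$ is a product of two elements of $S$. Expand this product in the generators. By irredundance, $y$ occurs in the expansion. So $y=uyv$ for words $u,v$ that are not both empty, and then $y=u^2yv^2=0$, a contradiction.

Thus every generating set contains $Y$, and the $|Y|$-markings are just the orderings of $Y$. By Lemma 3.3(c), $S$ is pinned. Theorem 3.5(a) gives the upper bounds.

Superfluous generators can be identified with $x_0$, so it remains to reduce $=^{ce}$ to $\cong_{\mathcal N_4}$. There are infinitely many square-free words on three letters [Th]. Computably list those on $a,b,c$ of length at least four as $w_0,w_1,\dots$, without repetition. Put
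$$z=dabcd,\qquad z_k=dw_kd.$$
None of these words is a factor of another. They are also square-free: a square factor containing $d$ would have to be the whole word, with each half equal to $d$. For $W\subseteq\omega$, let
$$S_W=\langle a,b,c,d\mid z=0,\ z_k=0\ (k\in W)\rangle.$$
This is a Rees quotient of the free semigroup. Its nonzero elements are the square-free words having none of the displayed relators as a factor. In particular, $z_k=0$ in $S_W$ exactly when $k\in W$.

An isomorphism $S_W\to S_{W'}$ permutes the four generators. In both semigroups, $z$ is the only square-free word of length five that equals zero. The permutation must therefore fix $z$, so it is the identity. Hence $W=W'$, and $e\mapsto S_{W_e}$ is a reduction. Corollary 4.2 shows that ACC fails. ∎

By Theorem 3.1, $\cong_{\mathcal N_4}$ is complete among all $\Pi^0_2$ relations of the form $\cong_{\mathcal C}$.

**Example 4.4.** Let $E_m$ be the isomorphism relation on $1$-generated members of the variety of abelian groups of exponent dividing $m$. Then $E_{16}$ and $E_{30}$ are incomparable. Indeed, $E_{30}$ has eight classes and $E_{16}$ has five, so $E_{30}\not\leq_cE_{16}$. The five congruences of $\mathbb Z/16$ form a chain. By Lemma 2.2, a reduction in the other direction would give a chain of five distinct divisors of $30$ under divisibility, and there is none.

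### 4.3. Commutative semigroups and monoids

Let $\mathcal{CS}$ and $\mathcal{CM}$ be the varieties of commutative semigroups and commutative monoids. We use three known results.

- Their finitely generated members are finitely presented, and hence have ACC [Re].
- Isomorphism of finitely presented commutative monoids is decidable [Ta, GS].
- For finitely presented commutative $\mathbb F_2$-algebras, there are algorithms for ideal membership, saturation, syzygies, dimension, and associated primes [Se, GTZ].

The ordinal assigned to a monoid in [HRS] depends on its presentation. We construct one that is a complete isomorphism invariant, starting from the monoid algebra.

Let $\Lambda$ be a finitely generated commutative $\mathbb F_2$-algebra. For a prime $\mathfrak p$, let $\mu_\Lambda(\mathfrak p)$ be the length of the largest finite-length submodule of the $\Lambda_{\mathfrak p}$-module $\Lambda_{\mathfrak p}$. It is nonzero only at the finitely many associated primes. Define
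$$a_d(\Lambda)=\sum_{\dim\Lambda/\mathfrak p=d}\mu_\Lambda(\mathfrak p),\qquad
\lambda(\Lambda)=\cdots+\omega^2a_2(\Lambda)+\omega a_1(\Lambda).$$
This is Gulliksen's ordinal length [Gu] with its finite part removed; see Cornulier [Co] and Schoutens [Sc]. Part (a) below belongs to that theory, and we include its short proof.

**Lemma 4.5.**

(a) *If $K$ is a nonzero proper ideal, then $\lambda(\Lambda/K)\leq\lambda(\Lambda)$, with equality only if $K$ is finite.*

(b) *There is a largest finite ideal $H(\Lambda)$. Both $\lambda(\Lambda)$ and a complete list of the elements of $H(\Lambda)$ can be computed from a finite presentation of $\Lambda$.*

*Proof.* (a) Let $d$ be the dimension of the support of $K$, and regard $\Lambda/K$ as a $\Lambda$-module. At primes of dimension greater than $d$, we have $K_{\mathfrak p}=0$. So $a_j$ is unchanged for $j>d$.

At primes of dimension $d$, the module $K_{\mathfrak p}$ has finite length, and factoring it out lowers $\mu$ by exactly that length. At least one of these lengths is positive, so $a_d$ decreases. If $d\geq1$, then $\lambda$ decreases. If $d=0$, then $\lambda$ is unchanged and $K$ has finite length. In that case $K$ is finite, because the residue fields at maximal ideals are finite.

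(b) For each associated prime $\mathfrak p$, compute $N=(0:\mathfrak p^\infty)$ and find $t$ with $\mathfrak p^tN=0$. Then
$$\mu_\Lambda(\mathfrak p)=\operatorname{length}(N_{\mathfrak p})=\sum_{j<t}\operatorname{rank}_{\Lambda/\mathfrak p}(\mathfrak p^jN/\mathfrak p^{j+1}N).$$
Each rank can be computed from a presentation matrix over the domain $\Lambda/\mathfrak p$. This computes $\lambda$.

Let $\mathfrak a$ be the product of those associated primes that are maximal ideals, with $\mathfrak a=\Lambda$ if there are none. The ideal $(0:\mathfrak a^\infty)$ has finite length, so it is finite. The support of any finite ideal consists of maximal ideals associated to $\Lambda$, so a power of $\mathfrak a$ kills that ideal. Thus $H(\Lambda)=(0:\mathfrak a^\infty)$. To list its elements, close $0$ and its generators under addition and multiplication by the generators of $\Lambda$. ∎

For a finitely generated commutative monoid $M$, put
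$$D(M)=\{(u,v)\in M^2:u\neq v,\ u+v\in H(\mathbb F_2[M])\}.$$

**Observation 4.6.** *The set $D(M)$ is finite and can be computed from a finite presentation of $M$.*

*Proof.* The algebra $\mathbb F_2[M]$ is presented by the binomials corresponding to the relations of $M$. Each of its elements is uniquely a sum of distinct elements of $M$. We can find this expression because ideal membership decides equality in $M$. Now inspect the finitely many elements of $H(\mathbb F_2[M])$. ∎

**Proposition 4.7.** *From a finite presentation of a commutative monoid $M$, one can compute an ordinal $\rho(M)<\omega^\omega$ such that:*

(a) *$\rho(M)=\rho(M')$ if and only if $M\cong M'$;*

(b) *$\rho(M/\theta)<\rho(M)$ for every congruence $\theta$ other than equality;*

(c) *$\rho(M)<\omega^n$ if $M$ is a proper quotient of the free commutative monoid on $n$ generators.*

*Proof.* Let $c(M)$ be the least code of a finite presentation of a monoid isomorphic to $M$. It is computable because the isomorphism problem is decidable. Write $M/E$ for the quotient by the congruence generated by $E$. Using Cantor's pairing function, and taking $\max\emptyset=0$, define
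$$h(M)=1+\Big\langle c(M),\ \max\{h(M/E):\emptyset\neq E\subseteq D(M)\}\Big\rangle.$$

The tree of recursive calls is finitely branching by Observation 4.6, and it has no infinite branch by ACC. It is therefore finite, so $h$ is computable. Induction on this tree shows that $h(M)$ depends only on the isomorphism type of $M$. Since $\langle a,b\rangle\geq b$, we have $h(M)>h(M/E)$ for every nonempty $E\subseteq D(M)$. Set
$$\rho(M)=\lambda(\mathbb F_2[M])+h(M).$$

This is an isomorphism invariant, and its finite part determines $c(M)$. This proves (a).

For (b), let $K$ be the kernel of $\mathbb F_2[M]\to\mathbb F_2[M/\theta]$. If $\lambda$ decreases, so does $\rho$, since values of $\lambda$ are zero or limit ordinals. Otherwise, by Lemma 4.5, $\lambda$ is unchanged and $K\subseteq H(\mathbb F_2[M])$. As $u+v\in K$ for all $(u,v)\in\theta$, the off-diagonal part of $\theta$ is a nonempty subset of $D(M)$. So $h$ decreases.

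For (c), a quotient of $\mathbb F_2[X_n]$ by a nonzero ideal has dimension less than $n$. ∎

**Theorem 4.8.** *For every $n\geq1$,*
$${\cong_{\mathcal{CS}_n}}\equiv_c{\cong_{\mathcal{CM}_n}}\equiv_cE_{\min}(\omega^n).$$
*Moreover, ${\cong_{\mathcal{CM}_{f.g.}}}<_cE_{\min}(\omega^\omega)$.*

*Proof.* The reductions $E_{\min}(\omega^n)\leq_c{\cong_{\mathcal{CS}_n}}\leq_c{\cong_{\mathcal{CM}_n}}$ are due to [HRS]; we give short arguments for completeness. The second is given by adjoining a new identity element.

For the first, order the free commutative semigroup $F$ on $n$ generators lexicographically, in type $\omega^n$. The elements of rank at least $\beta$ form an infinite ideal $J_\beta$. When $\beta$ enters $W_e$, identify all elements of $J_\beta$. This presents $F$ if $W_e$ is empty, and the Rees quotient $F/J_{\min W_e}$ otherwise. The corresponding congruences are distinct and form a chain. The quotients are Hopfian, so they are pairwise non-isomorphic.

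We now reduce $\cong_{\mathcal{CM}_n}$ to $E_{\min}(\omega^n)$. Given $e$, put $M_s=\langle X_n\mid W_{e,s}\rangle$. Enumerate $\rho(M_s)$ whenever $W_{e,s}$ contains an equation between distinct monomials. These ordinals are below $\omega^n$. By the Hopf property, nothing is enumerated exactly when $\mathcal{CM}_n[e]$ is free of rank $n$. Otherwise, ACC and Proposition 4.7(b) show that the least ordinal enumerated is $\rho(\mathcal{CM}_n[e])$. By Proposition 4.7(a), this is a reduction.

Enumerating every $\rho(M_s)$ similarly reduces $\cong_{\mathcal{CM}_{f.g.}}$ to $E_{\min}(\omega^\omega)$. Suppose there were a reverse reduction. Let $N$ be the image of the empty set, and $N_\beta$ the image of $[\beta,\omega^\omega)$. By Lemma 2.2 and Proposition 4.7(b), the map $\beta\mapsto\rho(N_\beta)$ would embed $\omega^\omega$ into the smaller ordinal $\rho(N)$. ∎

## 5. Beyond $=^{ce}$

Both examples in this section have only unary operations. In such an algebra, say that $a$ *reaches* $b$ if $b$ lies in the subalgebra generated by $a$. A *source* is a class of mutually reachable elements that cannot be reached from outside the class. The complement of a source is closed under the operations.

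Let $\{a_1,\dots,a_d\}$ be an irredundant generating set. Every element is reached by some $a_j$, and $a_j$ reaches $a_i$ only if $i=j$. It follows that the classes of the $a_i$ are distinct and are exactly the sources. Hence a $d$-tuple is a marking if and only if it has one entry in each source.

Let $\mathcal B$ be the variety with unary operations $p,q$ and the single law $p(q(x))=x$.

**Theorem 5.1.** *If $\mathcal C$ is $\mathcal B_n$ for some $n\geq1$, or $\mathcal B_{f.g.}$, then*
$${=^{ce}}<_c{\cong_{\mathcal C}}<_cE_0^{ce}.$$

*Proof.* Call an element $a$ a *root* if it is outside the range of $q$, or equivalently if $qpa\neq a$. Every element reached by $a$ has the form $q^ip^ja$.

*The lower bound.* For $S\subseteq\omega$, let
$$B_S=\langle x\mid qp^{j+1}x=p^jx\ (j\in S)\rangle.$$
Every term reduces to some $q^ip^jx$ in which $i=0$ whenever $j-1\in S$. These forms are distinct, because the following operations on the corresponding pairs $(i,j)$ satisfy the law and the relations:
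$$p(i+1,j)=(i,j),\qquad p(0,j)=(0,j+1),\qquad
q(i,j)=\begin{cases}(0,j-1)&\text{if }j-1\in S,\\(i+1,j)&\text{otherwise.}\end{cases}$$
The roots are the elements $p^jx$ with $j\notin S$.

If $0\notin S$, the pairs with $j\geq1$ form a proper subalgebra, so $x$ is the only root that generates $B_S$. The isomorphism type of $B_S$ then determines $S$. Thus $e\mapsto B_{\{k+1:k\in W_e\}}$ reduces $=^{ce}$ to $\cong_{\mathcal C}$.

The endomorphism $x\mapsto qx$ of the free algebra $B_\emptyset$ is surjective and identifies the distinct elements $x$ and $qpx$. So $B_\emptyset$ is not pinned. By Theorem 3.5(b), the lower bound is strict.

*The upper bound.* Since $\cong_{\mathcal C}$ is $\Sigma^0_3$, it reduces to $E_0^{ce}$. The indices of cofinite sets form a $\Sigma^0_3$-complete class of $E_0^{ce}$. For strictness it therefore suffices to show that $\cong_{\mathcal C}$ is $\Pi^0_3$. We use an isolation argument of the kind familiar from Scott sentences of finitely generated structures; compare [HH].

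A *pattern* is a finite set of equations and inequations over a specified $X_m$. An algebra *realizes* it if some $m$-marking satisfies it. This is a $\Sigma^0_2$ property of an index, so realizing the same patterns is a $\Pi^0_3$ relation. We show that it coincides with isomorphism.

Let $A\in\mathcal B$ be finitely generated, and let $C$ be a source.

- Suppose $C$ contains a root $r$. Every root in $C$ has the form $p^jr$. If there is a second root $r'$, then also $r=p^{j'}r'$ for some $j'$, so $r$ is periodic under $p$. In either case, $C$ has finitely many roots.
- Suppose $C$ has no roots. For $c\in C$, both $pc$ and $qc$ reach $c$, so both belong to $C$. Thus $p$ and $q$ are inverse permutations of $C$ with a single orbit. Applying a power of $q$ on $C$ and the identity elsewhere is an automorphism of $A$. These automorphisms act transitively on $C$.

Say $A$ has $d$ sources, of which $k$ contain roots. It realizes the pattern
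$$\Phi=\{qpx_i\neq x_i:i<k\}$$
over $X_d$. In any marking satisfying $\Phi$, the first $k$ entries are roots in those $k$ sources, and the remaining entries lie in the rootless sources. There are only finitely many such markings up to automorphism. Let $K_1,\dots,K_t$ be their kernels.

Suppose $A'$ realizes the same patterns as $A$, and take a marking of $A'$ satisfying $\Phi$. If its kernel differed from every $K_i$, we could add to $\Phi$ one equation or inequation witnessing each difference. The resulting pattern would be realized in $A'$ but not in $A$. Hence its kernel is some $K_i$, and $A'\cong A$. ∎

Finally, we show that "pinned" cannot be weakened to "Hopfian" in Theorem 3.5(a). Hopfian algebras that map onto each other are isomorphic, so this also shows that the obstruction in [HRS, Proposition 5.5] is not the only one.

**Proposition 5.2.** *There is a variety $\mathcal H$ whose finitely generated members are all Hopfian, but for which ${\cong_{\mathcal H_1}}\not\leq_c{=^{ce}}$.*

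*Proof.* Let $G$ be an infinite finitely generated torsion group with decidable word problem, such as the first Grigorchuk group [Ha, Chapter VIII]. The signature has a unary operation for each generator of $G$ and two further unary operations $u,v$. The laws say that the former define an action of $G$, and that every operation fixes $u(x)$ and $v(x)$.

The classes of mutual reachability are the $G$-orbits. Let $A\in\mathcal H$ have an irredundant generating set $\{a_1,\dots,a_d\}$. A surjective endomorphism $\phi$ sends orbits onto orbits and markings to markings, so it permutes the sources. Some positive power $\psi$ of $\phi$ therefore satisfies $\psi(a_i)=g_ia_i$ with $g_i\in G$. Then $\psi^m(a_i)=g_i^ma_i$. Since $G$ is torsion, a positive power of $\phi$ is the identity. Thus $A$ is Hopfian.

For $S\subseteq G$, let
$$H_S=\langle x\mid u(gx)=v(gx)\ (g\in S)\rangle.$$
It consists of three copies of $G$, namely $Gx$, $u(Gx)$, and $v(Gx)$, with the last two glued along $S$. Put $A=H_{G\setminus\{1\}}$ and $B=H_G$. Both are c.e., and $A\twoheadrightarrow B$. They are not isomorphic, since $u$ and $v$ agree everywhere in $B$ but not in $A$.

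If $S$ is finite, choose $g\notin S$. The generator $g^{-1}x$ of $A$ satisfies the relations of $H_S$, so $H_S\twoheadrightarrow A$. By Lemma 2.1(a), every cover of $B$ covers $A$. Hence $\operatorname{Cov}(A)=\operatorname{Cov}(B)$, and Theorem 3.1 applies. ∎

## 6. Further Questions

Theorem 3.1 holds without any oracle, whereas the equivalence with being pinned in Theorem 3.5(c) quantifies over oracles. We do not know whether this is needed.

**Question 6.1.** If ${\cong_{\mathcal C}}\leq_c{=^{ce}}$, must every member of $\mathcal C$ be pinned?

By Theorem 3.5(b), a counterexample would have undecidable word problem and no finite presentation.

Theorem 4.3 relies on the uniqueness of irredundant generating sets, which is not available for groups.

**Question 6.2.** Is there a variety of groups $\mathcal V$ such that $\mathcal V_{f.g.}$ fails ACC and ${\cong_{\mathcal V_{f.g.}}}\leq_c{=^{ce}}$?

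## References

[AHH] U. Andrews, M. Harrison-Trainor, M.-C. Ho, *Two results on complexities of decision problems of groups*, preprint, 2024.

[AS] U. Andrews, L. San Mauro, *Analogues of the countable Borel equivalence relations in the setting of computable reducibility*, arXiv:2409.17018.

[BGH] M. G. Benli, R. Grigorchuk, P. de la Harpe, *Amenable groups without finitely presented amenable covers*, arXiv:1206.2072.

[CHM] S. Coskey, J. D. Hamkins, R. Miller, *The hierarchy of equivalence relations on the natural numbers under computable reducibility*, Computability 1 (2012).

[Co] Y. Cornulier, *The space of finitely generated rings*, arXiv:0904.4216.

[FS] H. Friedman, L. Stanley, *A Borel reducibility theory for classes of countable structures*, J. Symbolic Logic 54 (1989).

[GS] F. Grunewald, D. Segal, *Some general algorithms. I: Arithmetic groups*, Ann. of Math. 112 (1980).

[GTZ] P. Gianni, B. Trager, G. Zacharias, *Gröbner bases and primary decomposition of polynomial ideals*, J. Symbolic Comput. 6 (1988).

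[Gu] T. H. Gulliksen, *A theory of length for Noetherian modules*, J. Pure Appl. Algebra 3 (1973).

[Ha] P. de la Harpe, *Topics in Geometric Group Theory*, University of Chicago Press, 2000.

[HH] M. Harrison-Trainor, M.-C. Ho, *On optimal Scott sentences of finitely generated algebraic structures*, Proc. Amer. Math. Soc. 146 (2018).

[HKL] L. Harrington, A. Kechris, A. Louveau, *A Glimm–Effros dichotomy for Borel equivalence relations*, J. Amer. Math. Soc. 3 (1990).

[HRS] M.-C. Ho, M. Ritter, L. San Mauro, *Isomorphism relations on classes of c.e. algebras*, arXiv:2601.13005.

[IMNN] E. Ianovski, R. Miller, K. M. Ng, A. Nies, *Complexity of equivalence relations and preorders from computability theory*, J. Symbolic Logic 79 (2014).

[Ra] E. Rauzy, *Remarks and problems about algorithmic descriptions of groups*, arXiv:2111.01190.

[Re] L. Rédei, *The Theory of Finitely Generated Commutative Semigroups*, Pergamon, 1965.

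[Sc] H. Schoutens, *The theory of ordinal length*, arXiv:1309.6694.

[Se] A. Seidenberg, *Constructions in algebra*, Trans. Amer. Math. Soc. 197 (1974).

[Ta] M. A. Taitslin, *On the isomorphism problem for commutative semigroups*, Math. USSR-Sb. 22 (1974), 104–128.

[Th] A. Thue, *Über unendliche Zeichenreihen*, Norske Vid. Selsk. Skr. I Mat.-Nat. Kl. 7 (1906).
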